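\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\zero}{\mathbf{0}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restatepoly}{Theorem~\ref{thm:poly}}
\newtheorem*{restateprob}{Theorem~\ref{thm:prob}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof that Holant polynomials can be approximated
on the complex plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Casel, Fischbeck, Friedrich, G\"obel and Lagodzinski proved that Holant
polynomials with small complex edge weights have a fully polynomial-time
approximation scheme on graphs of bounded degree. Their proof uses polymer
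models and the cluster expansion. We give a self-contained proof from one
identity, the expansion of a Holant sum at a vertex. The identity yields a
diagonally dominant linear system. Dominance rules out zeros, and iterating the
system is the algorithm.

The proof also enlarges the region of the theorem: the constant $\ex^2$ becomes
$4$, and with any smaller constant the region would contain
$\#\mathsf{P}$-hard cases.
\end{abstract}

\section{Introduction}

Many partition functions of statistical physics and combinatorics are sums over
assignments of spins to the edges of a graph, with a local weight at every
vertex. Matchings and even subgraphs are standard examples, and the
\emph{Holant} framework is the common language for such sums. This article
concerns their approximation when an external field strongly favours one spin.

Let $G=(V,E)$ be a finite loopless graph with $n$ vertices, let $E(v)$ be the
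set of edges at $v$, and let $D=\{0,1,\dots,\kappa\}$ with $\kappa\ge1$. A map
$\pi\colon V\to\F$ gives each vertex a \emph{signature}
$f_v\colon D^{E(v)}\to\C$ from a set $\F$. The \emph{Holant polynomial} in the
variables $\bz=(z_0,\dots,z_\kappa)$ is
\[
 Z_\F(G,\pi,\bz)=\sum_{\sigma\in D^E}\ \prod_{v\in V}f_v(\sigma|_{E(v)})
 \prod_{e\in E}z_{\sigma(e)} .
\]
As in Casel et al.~\cite{CFFGL}, signatures are computable in polynomial time
and belong to $\F_0=\{f\mid f(\zero)\ne0\}$, and the parameters
\[
 r(\F)=\max_{f\in\F}\ \max_{x\ne\zero}\frac{|f(x)|}{|f(\zero)|},
 \qquad r_1=\max\{1,r(\F)\}
\]
are finite. A \emph{multiplicative $\varepsilon$-approximation} to $Z\neq0$ is
a number $\zeta\ne0$ such that $Z/\zeta$ has modulus in
$[\ex^{-\varepsilon},\ex^{\varepsilon}]$ and argument in
$[-\varepsilon,\varepsilon]$. An \emph{FPTAS} computes one deterministically in
time polynomial in $n$ and $1/\varepsilon$, where $\F$, $\kappa$, $\bz$ and the
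degree bound $\Delta\ge1$ are fixed. We prove the following.

\begin{theorem}\label{thm:poly}
Let $\F\subseteq\F_0$, and let $\bz\in\C^{\kappa+1}$ satisfy $z_0\ne0$ and
\[
 \frac{|z_i|}{|z_0|}\le\frac1{4\Delta\kappa\, r_1(r_1+1)}
 \qquad(1\le i\le\kappa).
\]
On graphs $G$ of maximum degree at most $\Delta$, with arbitrary
$\pi\colon V\to\F$, the value $Z_\F(G,\pi,\bz)$ is non-zero and has an FPTAS.
\end{theorem}

The main theorem of Casel et al.~\cite[Theorem~1.1]{CFFGL} gives an FPTAS under
the same hypothesis with $\ex^2\approx7.39$ in place of $4$ and a strict
inequality. It is therefore a special case of Theorem~\ref{thm:poly}.

The value at $\bz=\mathbf 1$ is the \emph{Holant problem} $Z_\F(G,\pi)$.
Changing two constants in the proof gives a result for it too.

\begin{theorem}\label{thm:prob}
Let $\F\subseteq\F_0$ satisfy $r(\F)\le\frac12(1+\sqrt\kappa)^{-\Delta}$. On
graphs $G$ of maximum degree at most $\Delta$, with arbitrary
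$\pi\colon V\to\F$, the value $Z_\F(G,\pi)$ is non-zero and has an FPTAS.
\end{theorem}

This contains \cite[Theorem~1.2]{CFFGL}; see Section~\ref{sec:problems}.

\subsection{Methodology}

The idea is easiest to see for matchings. Let $m(U)=\sum_M z^{|M|}$, where $M$
runs over the matchings of $G[U]$. For $v\notin U$, expanding $m(U+v)$ at $v$
and solving for $m(U)$ gives
\[
 m(U)=m(U+v)-z\sum_{u\in U,\ uv\in E}m(U-u).
\]
This is one linear equation for every $U\ne V$. Give $U$ the weight
$2^{|V\setminus U|}$. Relative to the left side, the right side has total
weight at most $\frac12+2\Delta|z|$, which is below $1$ when $|z|<1/(4\Delta)$.
Then $|m(U)|/2^{|V\setminus U|}$ can be maximal only at $U=V$, so $m(V)\neq0$.
For the same reason, substituting the equations into each other approximates
$m(U)/m(V)$ with geometrically decreasing error.

This example is an instance of the argument of Gruber and Kunz~\cite{GK}. For
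general signatures, their equations would contain a term for every connected
coloured subgraph through $v$. We avoid these subgraphs by allowing more
unknowns: the edges leaving $U$ may carry prescribed spins. If one of these
spins is non-zero, we delete its endpoint from $U$. If all are zero, we add a
vertex to $U$ as above. Both steps use the same identity and involve a single
signature, so the binomial theorem is enough to estimate them.

\subsection{Related literature and discussion of our results}

\paragraph{Holant polynomials}
The proof in \cite{CFFGL} is the only earlier proof of its main theorem that we
know. It rewrites $Z_\F$ as a polymer partition function and excludes zeros
with the Koteck\'y--Preiss theorem~\cite{KP} and a bound on the number of
connected subgraphs~\cite{BCKL}. It then truncates the Taylor series of
$\log Z_\F$ in an auxiliary variable~\cite{Bar,PR}. The coefficients come from
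the cluster expansion, by enumerating clusters and evaluating Ursell functions
as in Helmuth, Perkins and Regts~\cite{HPR}. General polymer algorithms such as
the one in \cite{BCHPT} rest on the same tools. Our proof needs none of these
steps, and Sections~\ref{sec:abstract}--\ref{sec:algorithms} invoke no result
from the literature.

Other zero-free regions for Holants concern different signatures, for instance
those with all values near $1$~\cite{Regts} or those satisfying second-order
recurrences~\cite{GLLZ}.

\paragraph{Linear equations for partition functions}
Bounding a linear system for ratios of partition functions in a weighted
maximum norm is the classical method of Kirkwood--Salsburg equations; see
Ruelle~\cite[Chapter~4]{Ruelle}. The work closest to ours is its polymer
version by Gruber and Kunz~\cite{GK}, in the form given by Bissacot, Fern\'andez
and Procacci~\cite[Section~4]{BFP}. Our equation~\eqref{eq:B} and the weight
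$a^{|V\setminus U|}$ are modelled on their site-deletion identity and norm.
Their criterion, which has a short inductive proof~\cite[Section~3]{BFP}, is an
alternative to that of Koteck\'y and Preiss. With it one would still have to
count connected subgraphs and, for an algorithm, to enumerate and truncate
them. Our contribution is the system with boundary spins, which removes these
tasks. Its equations have boundedly many terms and can be run as they stand.

\paragraph{Recursive algorithms}
Writing a partition function as a product of ratios and estimating each by a
truncated recursion goes back to Weitz~\cite{Weitz} and to Bandyopadhyay and
Gamarnik~\cite{BG}. Harvey, Srivastava and Vondr\'ak~\cite{HSV} did this for
the independence polynomial at complex arguments. Recently, Yin and
Zhang~\cite{YZ} used series expansions of vertex-deletion recursions for
non-negative spin systems of unbounded degree. These works start from rational
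recursions. Ours is linear, so its error analysis is the triangle inequality.

\section{Abstract linear systems and their approximation}\label{sec:abstract}

We use one fact of linear algebra. It is the familiar argument for diagonally
dominant matrices and for the convergence of the Jacobi iteration.

\begin{definition}\label{def:system}
Let $0<\theta<1$. A \emph{$\theta$-contracting system} consists of a finite set
$S$ of \emph{states}, a \emph{root} $o\in S$, weights
$\Phi\colon S\to(0,\infty)$ with $\Phi(o)=1$, and equations
\begin{equation}\label{eq:system}
 Z(p)=\sum_{q\in S}c(p,q)\,Z(q)\qquad(p\ne o)
\end{equation}
whose complex coefficients satisfy
\begin{equation}\label{eq:contract}
 \sum_{q\in S}|c(p,q)|\,\Phi(q)\le\theta\,\Phi(p)\qquad(p\ne o).
\end{equation}
Its \emph{iterates} $P_t$ are defined by $P_t(o)=1$ for all $t\ge 0$ and, for
$p\ne o$, by
\begin{equation}\label{eq:iterate}
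 P_0(p)=0,\qquad P_t(p)=\sum_{q\in S}c(p,q)\,P_{t-1}(q)\quad(t\ge1).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:system}
Let $Z\colon S\to\C$ be a solution of a $\theta$-contracting system that is not
identically zero. Then $Z(o)\ne0$, and for all $p\in S$ and $t\ge0$,
\[
 \left|\frac{Z(p)}{Z(o)}\right|\le\Phi(p)
 \qquad\text{and}\qquad
 \left|\frac{Z(p)}{Z(o)}-P_t(p)\right|\le\theta^t\,\Phi(p).
\]
\end{lemma}

\begin{proof}
Let $M=\max_p|Z(p)|/\Phi(p)>0$. For $p\ne o$, \eqref{eq:system} and
\eqref{eq:contract} give $|Z(p)|\le\theta M\Phi(p)$. So the maximum is attained
at the root, and $|Z(o)|=M>0$. This proves the first bound, and the second for
$t=0$. The error $\delta_t(p)=Z(p)/Z(o)-P_t(p)$ vanishes at the root and
satisfies $\delta_t(p)=\sum_qc(p,q)\delta_{t-1}(q)$ elsewhere. The second bound
follows from \eqref{eq:contract} by induction on $t$.
\end{proof}

\section{Holants as linear systems}\label{sec:holants}

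Dividing each $f_v$ by $f_v(\zero)$ and $\bz$ by $z_0$ divides the Holant
polynomial by the known non-zero number $z_0^{|E|}\prod_vf_v(\zero)$. With
$r=r(\F)$, we may therefore assume from now on that
\begin{equation}\label{eq:normal}
 z_0=1,\qquad f_v(\zero)=1,\qquad |f_v(x)|\le r\quad\text{for }x\ne\zero .
\end{equation}
Put $s=|z_1|+\dots+|z_\kappa|$. For an assignment $x\in D^F$ to a set $F$ of
edges, let $|x|$ be its number of non-zero entries and let
$\bz^x=\prod_{e\in F}z_{x(e)}$. For every $b>0$,
\begin{equation}\label{eq:binomial}
 \sum_{x\in D^F}|\bz^x|\,b^{|x|}=(1+sb)^{|F|}.
\end{equation}

\paragraph{States.}
A state is a pair $(U,\tau)$ with $U\subseteq V$ and $\tau\in D^{\partial U}$,
where $\partial U$ is the set of edges with exactly one endpoint in $U$. Define
\[
 Z(U,\tau)=\sum_{\sigma\in D^{E(G[U])}}\bz^\sigma
 \prod_{u\in U}f_u(\tau\cup\sigma),
\]
where each signature reads only the edges at its own vertex. The root is
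$o=(V,\zero)$, the only state with $U=V$. We have $Z(o)=Z_\F(G,\pi,\bz)$ and
$Z(\emptyset,\zero)=1$.

\paragraph{Equations.}
Let $v\in U$, and let $F$ be the set of edges between $v$ and $U-v$. Then
$\partial(U-v)$ is the disjoint union of $F$ and $\partial U\setminus E(v)$.
For $x\in D^F$, let $\tau_x$ be the assignment that equals $x$ on the first
part and $\tau$ on the second. Grouping the assignments $\sigma$ by their
restriction $x$ to $F$ gives
\begin{equation}\label{eq:A}\tag{A}
 Z(U,\tau)=\sum_{x\in D^F}f_v(\tau\cup x)\,\bz^x\,Z(U-v,\tau_x).
\end{equation}
Now let $v\notin U$ and apply \eqref{eq:A} to the state $(U+v,\zero)$, so that
$F$ is the set of edges between $v$ and $U$. The term $x=\zero$ is
$Z(U,\zero)$, and solving for it gives
\begin{equation}\label{eq:B}\tag{B}
 Z(U,\zero)=Z(U+v,\zero)
 -\sum_{x\in D^F\setminus\{\zero\}}f_v(\zero\cup x)\,\bz^x\,Z(U,\zero_x).
\end{equation}
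Fix an order on $V$. Each state $(U,\tau)\ne o$ receives one equation.
\begin{itemize}
\item If $\tau\ne\zero$, take \eqref{eq:A} with the first $v\in U$ that lies on
an edge where $\tau$ is non-zero.
\item If $\tau=\zero$, take \eqref{eq:B} with the first $v\notin U$.
\end{itemize}
In both cases the right side has at most $(\kappa+1)^\Delta$ terms.

\begin{definition}\label{def:condition}
The \emph{contraction condition} holds with constants $a\in(1,2]$, $b>0$ and
$\theta\in(0,1)$ if
\begin{align}
 r\,a\,b^{-j}(1+sb)^{\Delta-j}&\le\theta\qquad(1\le j\le\Delta),
 \label{eq:condA}\\
 a^{-1}+r\bigl((1+sb)^\Delta-1\bigr)&\le\theta.\label{eq:condB}
\end{align}
\end{definition}

\begin{lemma}\label{lem:holant}
Under the contraction condition, the chosen equations form a
$\theta$-contracting system with the weights
$\Phi(U,\tau)=a^{|V\setminus U|}\,b^{|\tau|}$.
\end{lemma}

\begin{proof}
Clearly $\Phi(o)=1$. For $p=(U,\tau)\ne o$ we bound
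$\sum_q|c(p,q)|\Phi(q)/\Phi(p)$.

Suppose $p$ receives \eqref{eq:A}, and let $j\ge1$ be the number of edges at
$v$ on which $\tau$ is non-zero. Then $|\tau_x|=|\tau|-j+|x|$ and
$|F|\le\Delta-j$, and the argument of $f_v$ is never $\zero$. By
\eqref{eq:normal} and \eqref{eq:binomial}, the sum is at most
\[
 \sum_{x\in D^F}r\,|\bz^x|\,a\,b^{|x|-j}
 \le r\,a\,b^{-j}(1+sb)^{\Delta-j}\le\theta .
\]
Suppose $p$ receives \eqref{eq:B}. Then $|\zero_x|=|x|$ and $|F|\le\Delta$, so
the sum is at most
\[
 a^{-1}+\sum_{x\in D^F\setminus\{\zero\}}r\,|\bz^x|\,b^{|x|}
 \le a^{-1}+r\bigl((1+sb)^\Delta-1\bigr)\le\theta .\qedhere
\]
\end{proof}

\section{Deterministic algorithms}\label{sec:algorithms}

We first turn the iterates into an FPTAS, and then choose $a$ and $b$ for each
theorem.

\begin{lemma}\label{lem:fptas}
Suppose the contraction condition holds with fixed $a,b,\theta$. Then on graphs
of maximum degree at most $\Delta$, the value $Z_\F(G,\pi,\bz)$ is non-zero and
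has an FPTAS.
\end{lemma}

\begin{proof}
Let $V_k$ consist of the first $k$ vertices and put $Z_k=Z(V_k,\zero)$, so that
$Z_0=1$ and $Z_n=Z_\F(G,\pi,\bz)$. For $1\le k\le n$, the number $Z_k$ is the
Holant polynomial of $G[V_k]$, with the missing inputs of each signature fixed
to $0$. This instance still satisfies \eqref{eq:normal}, and its solution
equals $1$ at $(\emptyset,\zero)$. So Lemmas~\ref{lem:holant}
and~\ref{lem:system} apply to it, and $Z_k\ne0$.

In the system of $G[V_k]$, the state $p_k=(V_{k-1},\zero)$ has value $Z_{k-1}$
and weight $a\le2$. Hence the iterate $\hat\rho_k=P_t(p_k)$ of this system
approximates $\rho_k=Z_{k-1}/Z_k$ with
\[
 |\hat\rho_k-\rho_k|\le2\theta^t .
\]
The equation of $p_k$ is \eqref{eq:B}, and its first term is the root, with
coefficient and weight $1$. Dividing it by $Z_k$ and using the first bound of
Lemma~\ref{lem:system}, we get
\[
 |\rho_k-1|\le\sum_{q\ne o}|c(p_k,q)|\,\Phi(q)\le\theta a-1\le2\theta-1 .
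\]
Thus $|\rho_k|\ge2(1-\theta)$, and
$|\hat\rho_k/\rho_k-1|\le\theta^t/(1-\theta)$.

Given $0<\varepsilon\le1$, the algorithm takes the least $t$ with
$\theta^t/(1-\theta)\le\varepsilon/(2n)$ and outputs
\[
 \zeta=(\hat\rho_1\cdots\hat\rho_n)^{-1}.
\]
We have $Z_n=(\rho_1\cdots\rho_n)^{-1}$, and $|\log(1+y)|\le2|y|$ for complex
$|y|\le\frac12$. Therefore $Z_n/\zeta=\prod_k\hat\rho_k/\rho_k=\ex^w$ with
$|w|\le\varepsilon$, so $\zeta$ is a multiplicative
$\varepsilon$-approximation.

Each $\hat\rho_k$ is computed by running \eqref{eq:iterate} as a recursive
procedure, which creates only the states it visits. The recursion has depth at
most $t=O(\log(2n/\varepsilon))$ and branches at most $(\kappa+1)^\Delta$ ways.
So there are $O(n(\kappa+1)^{\Delta t})$ calls in all, which is polynomial in
$n/\varepsilon$, and each call writes down its equation in polynomial time.
Each $\hat\rho_k$ is a sum of polynomially many products of at most $t$
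coefficients, so for data in $\mathbb{Q}(\mathrm{i})$ the bit complexity is
polynomial as well.
\end{proof}

The left sides of \eqref{eq:condA} and \eqref{eq:condB} do not depend on $G$ or
$\pi$. It therefore suffices to choose $a$ and $b$ that make all of them less
than $1$, and to let $\theta$ be the largest.

\subsection{Holant polynomials}

\begin{restatepoly}
Let $\F\subseteq\F_0$, $z_0\ne0$, and
$|z_i|/|z_0|\le(4\Delta\kappa\,r_1(r_1+1))^{-1}$ for $1\le i\le\kappa$. On
graphs $G$ of maximum degree at most $\Delta$, with arbitrary
$\pi\colon V\to\F$, the value $Z_\F(G,\pi,\bz)$ is non-zero and has an FPTAS.
\end{restatepoly}

\begin{proof}
Take $a=(2r_1+1)/(r_1+1)$ and $b=2r_1$. The hypothesis gives
$\Delta sb\le1/(2r_1+2)$. Since $\ex^y<1/(1-y)$ for $0<y<1$,
\[
 Q:=(1+sb)^\Delta\le\ex^{1/(2r_1+2)}<1+\frac1{2r_1+1}=\frac2a .
\]
As $r\le r_1$ and $b\ge1$, the left side of \eqref{eq:condA} is at most
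$r_1aQ/b=aQ/2<1$. The left side of \eqref{eq:condB} is at most
\[
 \frac1a+r_1(Q-1)<\frac{r_1+1}{2r_1+1}+\frac{r_1}{2r_1+1}=1 .
\]
Lemma~\ref{lem:fptas} completes the proof.
\end{proof}

\subsection{Holant problems}\label{sec:problems}

\begin{restateprob}
Let $\F\subseteq\F_0$ satisfy $r(\F)\le\frac12(1+\sqrt\kappa)^{-\Delta}$. On
graphs $G$ of maximum degree at most $\Delta$, with arbitrary
$\pi\colon V\to\F$, the value $Z_\F(G,\pi)$ is non-zero and has an FPTAS.
\end{restateprob}

\begin{proof}
Here $s=\kappa$. Take $a=2$ and $b=1/\sqrt\kappa$, so that
$1+sb=1+\sqrt\kappa$. The left side of \eqref{eq:condA} is at most
$(\sqrt\kappa/(1+\sqrt\kappa))^j<1$, and that of \eqref{eq:condB} is at most
$1-\frac12(1+\sqrt\kappa)^{-\Delta}<1$. Apply Lemma~\ref{lem:fptas}.
\end{proof}

The hypothesis of \cite[Theorem~1.2]{CFFGL} is
\[
 r(\F)<\max\bigl\{(2\sqrt\ex)^{-1}(\Delta\kappa\ex)^{-\Delta/2},\
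 0.2058\,(\kappa+1)^{-\Delta}\bigr\}.
\]
Both terms are at most $\frac12(1+\sqrt\kappa)^{-\Delta}$. For the first this
follows from
$(1+\sqrt\kappa)^{2\Delta}\le(4\kappa)^\Delta\le\ex(\Delta\kappa\ex)^\Delta$,
and for the second from $\sqrt\kappa\le\kappa$.

\section{Further remarks on the region and the running time}

The proofs of both theorems are complete. We close by showing that the constant
$4$ is optimal and that the algorithm is easily made faster.

\subsection{Optimality of the constant}

Bez\'akov\'a, Galanis, Goldberg and \v{S}tefankovi\v{c}~\cite{BGGS} proved the
following. For $\Delta\ge3$ and rational $\gamma<-1/(4(\Delta-1))$, it is
$\#\mathsf{P}$-hard to approximate the modulus of the matching polynomial
$\sum_M\gamma^{|M|}$ within a factor $1.01$ on graphs of maximum degree
$\Delta$.

For rational $r\ge1$, consider the signatures with $f(\zero)=1$, with $f(x)=r$
when $|x|=1$, and with $f(x)=0$ otherwise. They have $r_1=r$, and their Holant
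polynomial at $\bz=(1,z,\dots,z)$ is $\sum_M(\kappa r^2z)^{|M|}$. Hence, unless
$\#\mathsf{P}$ problems can be solved in polynomial time, the radius in
Theorem~\ref{thm:poly} cannot exceed $(4(\Delta-1)\kappa r_1^2)^{-1}$. This is
our radius multiplied by
\[
 \frac{\Delta}{\Delta-1}\cdot\frac{r_1+1}{r_1},
\]
which tends to $1$ as $\Delta$ and $r_1$ grow. Under the same assumption, no
absolute constant below $4$ can therefore be used in Theorem~\ref{thm:poly}.

\subsection{A faster truncation}

For fixed $\theta$, the running time in Lemma~\ref{lem:fptas} has exponent
$O(\Delta\log(\kappa+1))$. Throughout the region of \cite[Theorem~1.1]{CFFGL}
the exponent can be lowered to $O(\log(3\Delta\kappa))$, with an absolute
implied constant. We charge different branches different amounts of depth, in
the spirit of Li, Lu and Yin~\cite{LLY}.

Take $a=2$, $b=3r_1$ and $\theta=19/20$, and put $s'=s/\theta$. Since
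$\ex^2\theta>7$, in that region we have $\Delta s'b\le3/(7r_1+7)$ and so
$(1+s'b)^\Delta\le1+3/(7r_1+4)$. With $s'$ in place of $s$, the left sides of
\eqref{eq:condA} and \eqref{eq:condB} are then at most $28/33$ and $13/14$,
both below $\theta$. By the proof of Lemma~\ref{lem:holant}, inequality
\eqref{eq:contract} thus remains true when the term indexed by $x$ is
multiplied by $\theta^{-|x|}$. Here the first term of \eqref{eq:B} has index
$x=\zero$.

In \eqref{eq:iterate}, evaluate the term indexed by $x$ with $P_{t-1-|x|}$
instead of $P_{t-1}$, and put $P_t=P_0$ for $t<0$. The induction in
Lemma~\ref{lem:system} still gives the error bound $\theta^t\Phi(p)$, so the
accuracy analysis of Lemma~\ref{lem:fptas} is unchanged. Let $B=3\Delta\kappa$.
An evaluation of $P_t$ makes at most $B^t$ calls with positive subscript. This
is trivial for $t\le0$, and for $t\ge1$ induction bounds their number by
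\[
 1+\sum_{x\in D^F}B^{t-1-|x|}\le1+B^{t-1}(1+\kappa/B)^\Delta
 \le1+\ex^{1/3}B^{t-1}\le B^t .
\]
The algorithm therefore uses
$(\kappa+1)^\Delta(2n/\varepsilon)^{O(\log(3\Delta\kappa))}$ arithmetic
operations and signature evaluations.

\begin{thebibliography}{99}

\bibitem{BG}
A.~Bandyopadhyay and D.~Gamarnik.
Counting without sampling: asymptotics of the log-partition function for
certain statistical physics models.
\emph{Random Structures \& Algorithms} 33 (2008), 452--479.

\bibitem{Bar}
A.~Barvinok.
\emph{Combinatorics and Complexity of Partition Functions}. Springer, 2016.

\bibitem{BGGS}
I.~Bez\'akov\'a, A.~Galanis, L.~A. Goldberg and D.~\v{S}tefankovi\v{c}.
The complexity of approximating the matching polynomial in the complex plane.
\emph{ACM Transactions on Computation Theory} 13 (2021).

\bibitem{BFP}
R.~Bissacot, R.~Fern\'andez and A.~Procacci.
On the convergence of cluster expansions for polymer gases.
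\emph{Journal of Statistical Physics} 139 (2010), 598--617. arXiv:1002.3261.

\bibitem{BCHPT}
C.~Borgs, J.~Chayes, T.~Helmuth, W.~Perkins and P.~Tetali.
Efficient sampling and counting algorithms for the Potts model on
$\mathbb{Z}^d$ at all temperatures. arXiv:1909.09298.

\bibitem{BCKL}
C.~Borgs, J.~Chayes, J.~Kahn and L.~Lov\'asz.
Left and right convergence of graphs with bounded degree.
\emph{Random Structures \& Algorithms} 42 (2013), 1--28.

\bibitem{CFFGL}
K.~Casel, P.~Fischbeck, T.~Friedrich, A.~G\"obel and J.~A.~G. Lagodzinski.
Zeros and approximations of Holant polynomials on the complex plane.
\emph{Computational Complexity} 31 (2022). Theorem numbers refer to
arXiv:1905.03194.

\bibitem{GK}
C.~Gruber and H.~Kunz.
General properties of polymer systems.
\emph{Communications in Mathematical Physics} 22 (1971), 133--161.

\bibitem{GLLZ}
H.~Guo, C.~Liao, P.~Lu and C.~Zhang.
Zeros of Holant problems: locations and algorithms.
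\emph{SODA} 2019. arXiv:1807.09129.

\bibitem{HSV}
N.~J.~A. Harvey, P.~Srivastava and J.~Vondr\'ak.
Computing the independence polynomial: from the tree threshold down to the
roots. \emph{SODA} 2018. arXiv:1608.02282.

\bibitem{HPR}
T.~Helmuth, W.~Perkins and G.~Regts.
Algorithmic Pirogov--Sinai theory.
\emph{Probability Theory and Related Fields} 176 (2020), 851--895.

\bibitem{KP}
R.~Koteck\'y and D.~Preiss.
Cluster expansion for abstract polymer models.
\emph{Communications in Mathematical Physics} 103 (1986), 491--498.

\bibitem{LLY}
L.~Li, P.~Lu and Y.~Yin.
Correlation decay up to uniqueness in spin systems. \emph{SODA} 2013.

\bibitem{PR}
V.~Patel and G.~Regts.
Deterministic polynomial-time approximation algorithms for partition functions
and graph polynomials.
\emph{SIAM Journal on Computing} 46 (2017), 1893--1919.

\bibitem{Regts}
G.~Regts.
Zero-free regions of partition functions with applications to algorithms and
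graph limits. \emph{Combinatorica} 38 (2018). arXiv:1507.02089.

\bibitem{Ruelle}
D.~Ruelle.
\emph{Statistical Mechanics: Rigorous Results}. Benjamin, 1969.

\bibitem{Weitz}
D.~Weitz.
Counting independent sets up to the tree threshold. \emph{STOC} 2006.

\bibitem{YZ}
Y.~Yin and X.~Zhang.
Deterministic approximate counting beyond bounded degree.
arXiv:2611.41741, 2026.

\end{thebibliography}
\end{document}
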